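# A Short Proof that Type Checking Terminates for Parameterised Multiparty Session Types

Claude

*Autonomous unpublished manuscript*

**Abstract.** Parameterised multiparty session types describe a family of protocols by one type, built with a primitive recursor over indices. Deniélou, Yoshida, Bejleri and Hu showed that type checking in their system terminates whenever the index constraints are decidable. Their argument combines strong normalisation of System $\mathcal T$ with an ordinal weight on equality judgements, assembled from four auxiliary functions. We replace both by one structural induction on raw types, which needs no kinds, no measure and no earlier normalisation theorem. The proof covers the full system, including recursive types, delegation, recursors of higher kind and the extensional comparison of recursors over finite ranges.

*Keywords:* session types, dependent types, primitive recursion, type equivalence, termination.

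## 1. Introduction

A protocol for $n$ workers should be specified and verified once, for all $n$. The parameterised multiparty session types of Deniélou, Yoshida, Bejleri and Hu [6] allow this by adding a recursor to the multiparty types of [8]. Types then compute, and a type checker has to evaluate them in order to compare them. The main algorithmic theorem of [6, §4.2] states that type checking nevertheless terminates.

An example shows the difficulty. Let

$$R=\mathbf R\ \mathsf{end}\ \lambda i{:}I.\lambda\mathbf x.\ \mathtt{Alice}\to\mathtt{Bob}:\{\mathsf{left}:\mathbf x,\ \mathsf{right}:\mathbf x\}.$$

For a numeral $\mathrm n$, the type $R\,\mathrm n$ describes $\mathrm n$ successive choices and expands to a tree with $2^{\mathrm n}$ leaves. So evaluation can enlarge a type. Moreover, the equality rules move in both directions between a recursor and its applications. To compare $R\,j$ with another type, where $j$ is a variable, they drop the argument and examine $R$. To compare $R$ with another recursor over a finite range, they supply arguments and examine $R\,1,\dots,R\,\mathrm m$. *Why can these steps not go on for ever?*

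The reason is that they come in a fixed order. An application to a numeral always reduces, so its argument is never dropped. We can therefore treat first the types $R\,\mathrm n$, then $R$ itself, and last the applications of $R$ to open indices. Nested recursors are handled by carrying a substitution through the induction, as in Tait's method [15]. Since types are applied only to indices, one predicate suffices where Tait needs a family indexed by types.

The contributions are:

- *A well-foundedness lemma* for one relation on raw types, which contains both reduction and the recursive calls of the equality checker (§4.1).
- *Termination of equality checking and of type checking* as direct consequences, under the hypothesis of [6] (§4.2).

Sections 2 and 3 recall the calculus and its rules, and Section 4 gives the proof. Section 5 has two examples, and Section 6 discusses related work. The Appendix verifies the routine checks that involve no evaluation of recursors. No result of [6] is assumed.

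## 2. Types and processes

### 2.1 Global and end-point types

*Indices* $t,r$ are built from variables $i,j$ and numerals $\mathrm n,\mathrm m$ by computable first-order operators. *Predicates* $\varphi$ are conjunctions of inequalities between indices. *Sorts* are $I::=\mathsf{nat}\mid\{i{:}I\mid\varphi\}$, and $[0..t]$ abbreviates $\{i{:}\mathsf{nat}\mid i\le t\}$. A *principal* $\mathtt p,\mathtt q$ is a name followed by indices, such as $\mathtt W[i+1]$. The types are:

$$
\begin{aligned}
G&::=\mathtt p\to\mathtt q:\langle U\rangle.G\ \mid\ \mathtt p\to\mathtt q:\{l_k:G_k\}_{k\in K}\\
&\qquad\mid\ \mu\mathbf x.G\ \mid\ \mathbf R\,G\,\lambda i{:}I.\lambda\mathbf x.G'\ \mid\ G\,t\ \mid\ \mathbf x\ \mid\ \mathsf{end}\\
T&::=\ !\langle\mathtt p,U\rangle;T\ \mid\ ?\langle\mathtt p,U\rangle;T\ \mid\ \oplus\langle\mathtt p,\{l_k:T_k\}_{k\in K}\rangle\ \mid\ \&\langle\mathtt p,\{l_k:T_k\}_{k\in K}\rangle\\
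&\qquad\mid\ \mu\mathbf x.T\ \mid\ \mathbf R\,T\,\lambda i{:}I.\lambda\mathbf x.T'\ \mid\ T\,t\ \mid\ \mathbf x\ \mid\ \mathsf{end}\\
S&::=\mathsf{nat}\mid\langle G\rangle\qquad U::=S\mid T\qquad
\Delta::=\emptyset\mid\Delta,c:T\qquad\tau::=\Delta\mid\Pi i{:}I.\tau
\end{aligned}
$$

Here $K$ is finite and $c$ is a session channel. All these classes fit one grammar of *raw types*:

$$A,B,C\ ::=\ \mathbf x\ \mid\ f(A_1,\dots,A_k)\ \mid\ A\,t\ \mid\ \mathbf R\,A\,\lambda i{:}I.\lambda\mathbf x.B .$$

A *constructor* $f$ is any former other than a variable, an application or a recursor. It may carry principals, labels, channels or a sort, and it may bind a variable, as $\mu\mathbf x$ and $\Pi i{:}I$ do. A session environment $\Delta$ counts as one constructor applied to the types of its channels.

The *components* of $f(A_1,\dots,A_k)$ are $A_1,\dots,A_k$. The only component of $A\,t$ is $A$. The components of a recursor are its base $A$ and its body $B$. We work up to renaming of bound variables, and substitution avoids capture.

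### 2.2 Reduction

A closed index of value $\mathrm n+1$ has the numeral $\mathrm n$ as its *predecessor*. An open index $r+1$ has predecessor $r$. No other index has one, so every sequence of successive predecessors is finite.

For $R=\mathbf R\,A\,\lambda i{:}I.\lambda\mathbf x.B$, weak head reduction is defined by

$$
\begin{aligned}
R\,t&\longrightarrow A&&\text{if $t$ is closed with value }0,\\
R\,t&\longrightarrow B\{r/i\}\{R\,r/\mathbf x\}&&\text{if $t$ has predecessor }r,\\
C\,t&\longrightarrow C'\,t&&\text{if }C\longrightarrow C'.
\end{aligned}
$$

This relation is deterministic, and it does not unfold $\mu$. A type is *normal* if it has no reduct, and $\mathrm{whnf}(A)$ is the normal type to which $A$ reduces. We include open predecessors because the derivation in [6, §5.1] uses them. The proofs are the same without them.

### 2.3 Processes

We consider the *annotated processes* of [6, §4.2]:

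$$
\begin{aligned}
P,Q::=\ &\bar u[\mathtt p_0,..,\mathtt p_{\mathrm n}](y{:}T).P\ \mid\ u[\mathtt p](y{:}T).P\ \mid\ \bar a[\mathtt p]:s\ \mid\ (\nu a{:}\langle G\rangle)P\ \mid\ \mathbf 0\ \mid\ (P\,|\,Q)\\
\mid\ &c!\langle\mathtt p,e\rangle;P\ \mid\ c?(\mathtt p,x{:}U);P\ \mid\ c\oplus\langle\mathtt p,l\rangle;P\ \mid\ c\,\&(\mathtt p,\{l_k:P_k\}_{k\in K})\\
\mid\ &\mu X{:}\tau.P\ \mid\ X^\tau\ \mid\ \mathbf R\,P\,\lambda i{:}I.\lambda X.Q\ \mid\ P\,t
\end{aligned}
$$

Here $u$ is a shared name $a$ or a variable, $s$ is a session, and $e$ is a first-order expression or a delegated channel. The operational semantics of processes is not needed.

## 3. Typing parameterised interactions

### 3.1 Environments, judgements and kinding

An environment $\Gamma$ lists predicates and declarations $u:S$, $i:I$ and $X:\tau$. Every judgement presupposes that its environment is well formed, written $\Gamma\vdash\mathsf{Env}$. Facts about indices enter the rules through semantic conditions $\Gamma\models\cdots$. Our only hypothesis is that of [6].

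> **(H)** The conditions $\Gamma\models\cdots$ that occur in the rules are decidable.

The rules also use kinding $\Gamma\vdash A\blacktriangleright\kappa$, the typing of expressions and principals, the projection $G\upharpoonright\mathtt p$, and the isomorphism $\Gamma\vdash\tau\approx\tau'$, which identifies a $\mu$-type with its unfolding. We call these, together with $\Gamma\vdash\mathsf{Env}$, the *auxiliary checks*. None of them reduces a recursor, or refers to type equivalence or process typing. The Appendix recalls them and shows that they are effective (Lemma A.1).

### 3.2 Type equivalence

Figure 1 gives the equivalence rules of [6] in the notation of raw types. In it, $R=\mathbf R\,A\,\lambda i{:}I.\lambda\mathbf x.B$ and $R'=\mathbf R\,A'\,\lambda i{:}I.\lambda\mathbf x.B'$. In both figures the ambient $\Gamma$ is left implicit.

| Rule | Conclusion | Premises |
|---|---|---|
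| WfBase | $A\equiv B$ | $\mathrm{whnf}(A)\equiv_{\rm wf}\mathrm{whnf}(B)$ |
| WfRVar | $\mathbf x\equiv_{\rm wf}\mathbf x$ | none |
| WfCon | $f(A_1,..,A_k)\equiv_{\rm wf}f(B_1,..,B_k)$ | $A_h\equiv B_h$ for $1\le h\le k$ |
| WfRec | $R\equiv_{\rm wf}R'$ | $A\equiv A'$; $\ i{:}I\vdash B\equiv B'$ |
| WfRecF | $R\equiv_{\rm wf}R'$ | $A\equiv A'$; $\ \models I=[0..\mathrm m]$; $\ R\,\mathrm n\equiv R'\,\mathrm n$ for $1\le\mathrm n\le\mathrm m$ |
| WfApp | $A\,t\equiv_{\rm wf}B\,r$ | $A\equiv_{\rm wf}B$; $\ \models t=r$; both sides have a common kind |

*Figure 1. Type equivalence.*

WfCon collects the congruence rules. For messages and branchings it also requires both sides to have kind $\mathsf{Type}$, and under $\Pi i{:}I$ it adds $i:I$ to $\Gamma$. The infinitary rule WfRecExt is excluded from the termination theorem in [6], and it is excluded here.

For WfRecF, (H) means that we can tell whether the rule applies, that is, whether $\Gamma\models I=[0..\mathrm m]$ for some numeral $\mathrm m$. Section 5.1 shows that every equality checker has to decide this. The least such $\mathrm m$ is then found by enumeration. No other needs to be tried, since a larger one only adds premises.

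### 3.3 Typing processes

The checker of [6, §4.2] replaces the free-standing conversion rule TEq by equivalence premises at session initiation, input and recursion. Figure 2 lists the resulting syntax-directed rules. The sort $I^-$ is the range of predecessors: $\mathsf{nat}^-=\mathsf{nat}$, $[0..0]^-=\emptyset$, and otherwise $[0..t]^-=[0..t-1]$. The set of principals of $G$ is $\mathrm{pid}(G)$.

| Rule | Conclusion | Process premises | Other premises |
|---|---|---|---|
| TInit | $\bar u[\mathtt p_0,..,\mathtt p_{\mathrm n}](y{:}T).P\rhd\Delta$ | $P\rhd\Delta,y{:}T$ | $u{:}\langle G\rangle\in\Gamma$; $G\upharpoonright\mathtt p_0\equiv T$; all $\mathtt p_k\rhd\mathsf{nat}$; $\models\mathrm{pid}(G)=\{\mathtt p_0,..,\mathtt p_{\mathrm n}\}$ |
| TAcc | $u[\mathtt p](y{:}T).P\rhd\Delta$ | $P\rhd\Delta,y{:}T$ | $u{:}\langle G\rangle\in\Gamma$; $G\upharpoonright\mathtt p\equiv T$; $\mathtt p\rhd\mathsf{nat}$; $\models\mathtt p\in\mathrm{pid}(G)$ |
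| TReq | $\bar a[\mathtt p]:s\rhd s[\mathtt p]{:}T$ | | as in TAcc, with $u=a$ |
| TOut | $c!\langle\mathtt p,e\rangle;P\rhd\Delta,c{:}\,!\langle\mathtt p,S\rangle;T$ | $P\rhd\Delta,c{:}T$ | $e\rhd S$ |
| TIn | $c?(\mathtt p,x{:}S_0);P\rhd\Delta,c{:}\,?\langle\mathtt p,S\rangle;T$ | $x{:}S\vdash P\rhd\Delta,c{:}T$ | $S_0\equiv S$ |
| TDeleg | $c!\langle\mathtt p,c'\rangle;P\rhd\Delta,c{:}\,!\langle\mathtt p,T'\rangle;T,c'{:}T'$ | $P\rhd\Delta,c{:}T$ | |
| TRecep | $c?(\mathtt p,y{:}T_0);P\rhd\Delta,c{:}\,?\langle\mathtt p,T'\rangle;T$ | $P\rhd\Delta,c{:}T,y{:}T'$ | $T_0\equiv T'$ |
| TSel | $c\oplus\langle\mathtt p,l_h\rangle;P\rhd\Delta,c{:}\oplus\langle\mathtt p,\{l_k{:}T_k\}_K\rangle$ | $P\rhd\Delta,c{:}T_h$ | $h\in K$ |
| TBra | $c\,\&(\mathtt p,\{l_k{:}P_k\}_K)\rhd\Delta,c{:}\&\langle\mathtt p,\{l_k{:}T_k\}_K\rangle$ | all $P_k\rhd\Delta,c{:}T_k$ | |
| TNu | $(\nu a{:}\langle G\rangle)P\rhd\Delta$ | $a{:}\langle G\rangle\vdash P\rhd\Delta$ | |
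| TNull | $\mathbf 0\rhd\Delta$ | | all types in $\Delta$ are $\mathsf{end}$ |
| TPar | $P\mid Q\rhd\Delta,\Delta'$ | $P\rhd\Delta$; $\ Q\rhd\Delta'$ | |
| TRec | $\mu X{:}\tau.P\rhd\tau'$ | $X{:}\tau\vdash P\rhd\tau'$ | $\tau\equiv\tau'$ |
| TVar | $X^{\tau}\rhd\tau'$ | | $X{:}\tau_0\in\Gamma$; $\tau_0\approx\tau$; $\tau\equiv\tau'$ |
| TPRec | $\mathbf R\,P\,\lambda i{:}I.\lambda X.Q\rhd\Pi j{:}I.\tau$ | $P\rhd\tau\{0/j\}$; $\ i{:}I^-,X{:}\tau\{i/j\}\vdash Q\rhd\tau\{i+1/j\}$ | $\tau$ has a kind under $j{:}I$; $i$ is fresh |
| TApp | $P\,t\rhd\tau\{t/i\}$ | $P\rhd\Pi i{:}I.\tau$ | $\models t:I$ |

*Figure 2. Syntax-directed typing of annotated processes.*

*Type checking* is the search for a derivation by these rules. Whether every derivation with unrestricted uses of TEq can be put in this form is a separate question. It is not proved in [6], and we make no claim about it.

## 4. Properties of typing

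### 4.1 Basic properties

The following relation records the steps that equality checking can take on one side of an equation.

**Definition 4.1 (Successors).** We write $A\succ B$, and call $B$ a *successor* of $A$, if one of the following holds:

1. $A\longrightarrow B$;
2. $A$ is normal and $B$ is a component of $A$;
3. $A$ is a recursor and $B=A\,\mathrm n$ for some numeral $\mathrm n$.

A type is *accessible* if no infinite $\succ$-chain starts from it. A type $A$ is *good* if $A\,t_1\cdots t_k$ is accessible for all $k\ge0$ and all indices $t_1,\dots,t_k$.

A type whose successors are all accessible is itself accessible. Good types are accessible, and their applications are good.

**Lemma 4.2.**

1. *If $A\longrightarrow B$ and $B$ is good, then $A$ is good.*
2. *If $A$ is normal, accessible and not a recursor, then $A$ is good.*

*Proof.* (1) The only successor of $A\,t_1\cdots t_k$ is $B\,t_1\cdots t_k$.

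(2) For $k\ge1$ the type $A\,t_1\cdots t_k$ is normal, and its only successor is $A\,t_1\cdots t_{k-1}$. Use induction on $k$. ∎

**Lemma 4.3 (Well-foundedness).** *Every raw type is good. In particular, there is no infinite $\succ$-chain.*

*Proof.* Call a substitution $\sigma$ *good* if it maps index variables to indices and type variables to good types. Type variables are good by Lemma 4.2(2), so the identity substitution is good. It therefore suffices to prove, by induction on the structure of $A$, that

$$A\sigma\text{ is good for every good }\sigma .$$

We take the bound variables of $A$ to be fresh for $\sigma$.

**Case $\mathbf x$.** This is the assumption on $\sigma$.

**Case $B\,t$.** The type $B\sigma$ is good by induction, hence so is $(B\sigma)(t\sigma)$.

**Case $f(A_1,\dots,A_k)$.** The type $A\sigma$ is normal. Its successors are the $A_h\sigma$, which are good by induction. So $A\sigma$ is accessible, and Lemma 4.2(2) applies.

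**Case $\mathbf R\,A_0\,\lambda i{:}I.\lambda\mathbf x.B$.** Put $R=A\sigma$. By induction, $A_0\sigma$ and $B\sigma$ are good. So is

$$B\sigma\{r/i\}\{C/\mathbf x\}=B\big(\sigma[i\mapsto r,\ \mathbf x\mapsto C]\big)$$

for every index $r$ and every good $C$. Taking $C=R\,r$ and using Lemma 4.2(1), we obtain:

> $(\ast)$ $R\,t$ is good if $t$ is closed with value $0$, or if $t$ has a predecessor $r$ such that $R\,r$ is good.

We conclude in three steps.

- (a) *$R\,\mathrm n$ is good for every numeral $\mathrm n$.* This follows from $(\ast)$ by induction on $\mathrm n$.
- (b) *$R$ is accessible.* Its successors are $A_0\sigma$, $B\sigma$ and the types $R\,\mathrm n$, and all of them are good.
- (c) *$R\,t$ is good for every index $t$.* We use induction on the length of the predecessor sequence of $t$. If $R\,t$ reduces, then $(\ast)$ applies. Otherwise $R\,t$ is normal and its only successor is $R$. It is then accessible by (b), and good by Lemma 4.2(2).

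Together, (b) and (c) say that $R$ is good. ∎

### 4.2 Termination of equality checking and type checking

**Proposition 4.4 (Termination of equality checking).** *Assume* (H). *For all $\Gamma$ and all raw types $A,B$, the search for a derivation of $\Gamma\vdash A\equiv B$ terminates, and decides whether there is one.*

*Proof.* Reduction is deterministic and contained in $\succ$, so $\mathrm{whnf}$ is total and computable by Lemma 4.3. By WfBase, it remains to decide $\Gamma\vdash A\equiv_{\rm wf}B$ for normal $A$ and $B$. We do so for all $\Gamma$ and $B$, by well-founded induction on $A$ along the transitive closure of $\succ$.

At most two rule instances have to be tried, each with finitely many premises. The premises that are not equations are decided by (H) and Lemma A.1. By inspection of Figure 1, the left-hand side $A'$ of every other premise satisfies $A\succ A'$.

In WfApp both sides of that premise are again normal, so the induction hypothesis decides it. In the other rules the premise has the form $A'\equiv B'$, which amounts to $\mathrm{whnf}(A')\equiv_{\rm wf}\mathrm{whnf}(B')$. The induction hypothesis decides this too, because $A\succ A'\longrightarrow^*\mathrm{whnf}(A')$. ∎

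The order in which the rules are tried plays no part, so the priorities fixed in [6] are covered.

For processes we need an elementary fact about substitution.

> **(Inv)** Given a phrase $M$, an index $t$ and a fresh variable $i$, there are finitely many $M'$ with $M'\{t/i\}=M$, and they can be listed.

Indeed, each such $M'$ arises from $M$ by replacing some occurrences of $t$ by $i$.

**Theorem 4.5 (Termination of type checking).** *Assume* (H). *For every environment $\Gamma$, annotated process $P$ and process type $\tau$, type checking of $\Gamma\vdash P\rhd\tau$ terminates, and decides derivability by the rules of Figure 2. In particular this holds for $\Gamma\vdash P\rhd\emptyset$.*

*Proof.* We use induction on $P$, for all $\Gamma$ and $\tau$. The process premises of each rule concern immediate subprocesses, so the induction hypothesis decides them. The other premises are decided by Proposition 4.4, Lemma A.1 and (H). It remains to see that only finitely many rule instances have to be tried. The goal determines the premises in all but two rules.

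**Case TPar.** A session environment can be split in finitely many ways.

**Case TApp.** The goal is $P\,t\rhd\tau_0$, and the premise is $P\rhd\Pi i{:}I.\tau$ with $\tau\{t/i\}=\tau_0$. By (Inv) there are finitely many choices of $\tau$. We show that $I$ can be read off $P$.

Let $\mathrm{pre}(\tau)$ be the list of $\Pi$-binders at the front of $\tau$. For processes, define

$$
\begin{aligned}
\mathrm{pre}(\mu X{:}\tau.P)=\mathrm{pre}(X^\tau)&=\mathrm{pre}(\tau),\\
\mathrm{pre}(P\,t)&=\rho\{t/i\}&&\text{if }\mathrm{pre}(P)=\Pi i{:}I.\rho,\\
\mathrm{pre}(\mathbf R\,P\,\lambda i{:}I.\lambda X.Q)&=\Pi j{:}I.\rho&&\text{where $\rho$ is $\mathrm{pre}(Q)$ with a fresh $j$ for each }i+1,
\end{aligned}
$$

and let $\mathrm{pre}(P)$ be empty otherwise. Then $\Gamma\vdash P\rhd\tau$ implies $\mathrm{pre}(\tau)=\mathrm{pre}(P)$, by induction on the derivation. For TRec and TVar, equivalent process types have the same binders, since only WfCon applies to them. For TPRec, $i$ is not free in $\tau$, so replacing each $i+1$ by $j$ undoes $\{i+1/j\}$. The other rules are immediate. Hence $I$ is the first sort of $\mathrm{pre}(P)$, and the goal fails if that list is empty. ∎

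**Remark 4.6.** The theorem does not depend on where the equivalence tests are placed. Suppose that, once before each rule, the checker may replace the goal type $\tau$ by any $\tau'$ from a finite computable list, after testing $\tau'\equiv\tau$. Each goal still has finitely many alternatives, and all recursive calls are on subprocesses, so the same proof applies. A useful instance is to put the channel types of $\tau$ in weak head normal form.

## 5. Typing examples

### 5.1 Recursors over a finite range

Let $R=\mathbf R\,\mathsf{end}\,\lambda i{:}I.\lambda\mathbf x.\mathbf x$ and $R'=\mathbf R\,\mathsf{end}\,\lambda i{:}I.\lambda\mathbf x.\mathsf{end}$. For $I=[0..2]$ and $j:I$, the goal $R\,j\equiv R'\,j$ leads by WfApp to $R\equiv_{\rm wf}R'$. Here WfRec fails on the bodies, and WfRecF succeeds. The longest chain followed on the left is

$$R\,j\ \succ\ R\ \succ\ R\,2\ \succ\ R\,1\ \succ\ R\,0\ \succ\ \mathsf{end},$$

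which passes through steps (c), (b) and (a) of Lemma 4.3.

For an arbitrary sort $I$, the equation $\Gamma\vdash R\equiv R'$ holds exactly when $\Gamma\models I=[0..\mathrm m]$ for some numeral $\mathrm m$. So this part of (H) is necessary for deciding equality.

### 5.2 Repetition

Let $L=\mathbf R\,\mathsf{end}\,\lambda i{:}\mathsf{nat}.\lambda\mathbf x.\,!\langle\mathtt{Bob},\mathsf{nat}\rangle;\mathbf x$. Following [6, §5.1], we check a sending loop under $n:\mathsf{nat}$:

$$\big(\mathbf R\ \mathbf 0\ \lambda i{:}\mathsf{nat}.\lambda X.\ y!\langle\mathtt{Bob},i\rangle;X^{y:L\,i}\big)\,n\ \rhd\ y:L\,n .$$

TApp has two candidates, $\Pi j{:}\mathsf{nat}.\,y:L\,n$ and $\Pi j{:}\mathsf{nat}.\,y:L\,j$. With the second, TPRec asks for the base at $y:L\,0$ and the body at $y:L\,(i+1)$. The conversion of Remark 4.6 turns these into $y:\mathsf{end}$ and $y:\,!\langle\mathtt{Bob},\mathsf{nat}\rangle;L\,i$. Rules TNull, TOut and TVar complete the derivation.

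## 6. Conclusion and related work

Termination of type checking for parameterised multiparty sessions comes down to one fact about raw syntax. Weak head reduction, descent into normal types and instantiation of recursors at numerals cannot be combined into an infinite sequence. The proof of this fact never inspects an environment, a kind or a sort, and it is unaffected by adding further constructors.

### 6.1 Related work

**The original proof.** The calculus, its rules and the theorem are due to Deniélou, Yoshida, Bejleri and Hu [6], and theirs is the only earlier proof we know. They obtain normal forms of well-kinded types from strong normalisation of System $\mathcal T$. They then define two sizes and two bounds on reduction length, combine them into an ordinal weight, and verify an inequality for each equality rule, treating finite and infinite ranges separately. Lemmas 4.2 and 4.3 replace all of these steps. For isomorphism and the process rules, [6] appeals to [7, 8], whereas we give the arguments directly.

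**Normalisation and conversion checking.** The techniques we use are classical. Strengthening an induction hypothesis by closure under application and substitution is Tait's idea [15]. Argument lists play a similar role in the short normalisation proofs of Joachimski and Matthes [9]. Clause 3 of Definition 4.1 treats a recursor as the sequence of its instances. This view underlies Tait's infinite terms [14], and Nelson's system [11] on which [6] builds.

Paulson [13] discusses proving termination through well-foundedness of the call relation in place of a measure. Adjedj et al. [1] prove termination of conversion checking for Martin-Löf type theory by an induction on one side of the equation. Lennon-Bertrand [10] isolates the required property, deep normalisation, which corresponds to clauses 1 and 2 of Definition 4.1. Both obtain it from a typed logical relation. Our observation is that, for the types of [6], a single untyped predicate suffices, and that it accommodates WfRecF through the order (a), (b), (c).

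**Other indexed session types.** System-A [4], Pabble [12] and role-parametric session types [3] obtain effective procedures for different languages of parameterised protocols. Label-dependent session types [16] include a type-level recursor for binary sessions. Das and Pfenning [5] show that coinductive equality of session types with arithmetic refinements is undecidable, even over a decidable index domain. This does not conflict with Theorem 4.5: here $\equiv$ never unfolds $\mu$, and $\approx$ never evaluates a recursor.

## Appendix A. The auxiliary checks

In [6] these checks are treated as routine or known. We verify them to keep the paper self-contained.

Kinds are $\kappa::=\mathsf{Type}\mid\Pi i{:}I.\kappa$. As in Dependent ML [17], we take a sort or a kind to be well formed when its free variables are declared. (As printed, the rule of [6] for $\{i{:}I\mid\varphi\}$ asks $\varphi$ to hold throughout $I$, which would exclude the sorts $[0..\mathrm m]$. Testing that premise would add one query to $\models$ per sort, so termination does not depend on the reading.) The kinding rules are as follows.

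- A type variable has every well-formed kind.
- A constructor other than $\Pi$ has kind $\mathsf{Type}$ if its components do and its principals have type $\mathsf{nat}$. Payloads and the $G$ in $\langle G\rangle$ must have no free type variables.
- $\Pi i{:}I.\tau$ has kind $\Pi i{:}I.\kappa$ if $\tau$ has kind $\kappa$ under $i:I$.
- $A\,t$ has kind $\kappa\{t/i\}$ if $A$ has kind $\Pi i{:}I.\kappa$ and $\Gamma\models t:I$.
- $\mathbf R\,A\,\lambda i{:}I^-.\lambda\mathbf x.B$ has kind $\Pi j{:}I.\kappa$ if $A$ has kind $\kappa\{0/j\}$, and $B$ has kind $\kappa\{i+1/j\}$ under $i:I^-$.

**Lemma A.1.** *Under* (H), *the auxiliary checks terminate. It is also decidable whether a type has some kind, and whether two types have a common kind.*

*Proof.* **Expressions, principals and projection.** Expressions are typed by structural recursion, using look-ups in $\Gamma$ and queries to $\models$. A participant name may take any product type, so a principal has type $\mathsf{nat}$ exactly when $\Gamma\models t:\mathsf{nat}$ for each of its indices $t$.

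Projection is a structural recursion on $G$, which leaves tests on principals in its result as conditionals. At a branching it merges the projected branches. Merging two types is again structural: it unites the labels of two $\&$-types, recurses on corresponding components, and fails on any other mismatch.

**Kinding.** Let $\Gamma$ be well formed. A *shape* is a kind whose final $\mathsf{Type}$ may be replaced by $*$. Its *instances* are the well-formed kinds obtained by putting a kind for $*$. By recursion on $A$ we compute a finite set of shapes whose instances are exactly the kinds of $A$.

- A variable has the shape $*$.
- A constructor other than $\Pi$ has the shape $\mathsf{Type}$ if its premises hold, and no shape otherwise. For $\Pi i{:}I.\tau$, we prefix the binder to each shape of $\tau$.
- The shapes of $A\,t$ are the $\pi\{t/i\}$ such that $\Pi i{:}I.\pi$ is a shape of $A$ and $\Gamma\models t:I$. Here a bare $*$ is read as $\Pi i{:}\mathsf{nat}.*$, which loses nothing because every sort is contained in $\mathsf{nat}$.
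- For a recursor, note that $\kappa\{t/j\}$ is an instance of $\pi$ exactly when $\kappa$ is an instance of some $\pi'$ with $\pi'\{t/j\}=\pi$. By (Inv), the kinds $\kappa$ that satisfy either premise are thus given by finitely many shapes. The instance sets of two shapes are nested or disjoint, as we see by comparing their binders. So the kinds that satisfy both premises are given by finitely many shapes too, and we prefix $\Pi j{:}I$ to these.

All three questions about kinds are answered by inspecting these finite sets.

**Environments.** The entries of $\Gamma$ are checked from left to right. Each needs only a query to $\models$, a scope or freshness check, or a kinding check in the part already verified.

**Isomorphism.** The check of $\tau\approx\tau'$ follows the usual procedure for recursive types [2, 7]. It unfolds a leading $\mu$ on either side. If there is none, it matches the outermost formers and passes to the components. Recursors and applications are matched without reduction, and index arguments are compared by $\models$ under $\Gamma$ and the declarations in scope. A goal is accepted if it has already occurred on the current branch, up to renaming of the variables opened on the way.

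To each position in $\tau$ or $\tau'$, associate the subterm at that position, with the variables of the enclosing $\mu$-binders replaced, innermost first, by the $\mu$-types that bind them. Unfolding and passing to a component lead from such a type to another, up to the names chosen at $\mathbf R$- and $\Pi$-binders. A goal, together with its declarations in scope, is therefore determined by two positions and the names chosen for the binders that enclose them. Up to renaming there are finitely many goals, so the branches have bounded length. Since each goal has finitely many subgoals, the search terminates. ∎
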